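\documentclass[oneside,reqno,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\R{\mathbb{R}}
\def\U{\mathcal{U}}
\def\O{\mathcal{O}}
\def\Q{\mathcal{Q}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Uniqueness and non-uniqueness of phase separation profiles with polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the positive entire solutions of $\Delta u=uv^2$, $\Delta v=vu^2$ that grow like the harmonic polynomial $\Phi=\mathrm{Im}\,z^d$, $d\geq2$. Berestycki, Terracini, Wang and Wei constructed such a solution and posed the problem of its uniqueness. We prove that, up to scaling, it is the only solution for which $u-v$ has the sign of $\Phi$. This holds in every dimension, with no assumption of symmetry or growth. On the other hand, we prove that for all large $d$ it is not determined by its behaviour at infinity: there are other solutions whose difference from it tends to zero. For suitable $d$, arbitrarily many of them are geometrically distinct. The construction rests on matching the one-dimensional interface layer with harmonic outer solutions, which yields an explicit expansion with a decaying remainder.
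\end{abstract}
\maketitle

\section{Introduction}
\subsection{The problem}
Two Bose--Einstein condensates that repel each other strongly overlap only in a thin layer. A blow-up inside this layer leads to the system
\begin{equation}\label{eqSys}
\Delta u=uv^2,\qquad \Delta v=vu^2,\qquad u,v>0\quad\text{in }\R^N.
\end{equation}
It is invariant under rigid motions, under the exchange of $u$ and $v$, and under the scaling
\begin{equation}\label{eqScale}
(u,v)\mapsto\big(\lambda u(\lambda\,\cdot),\lambda v(\lambda\,\cdot)\big),\qquad\lambda>0.
\end{equation}
Two solutions related by these operations will be called \emph{congruent}. A flat piece of interface is described by the one-dimensional solution $(V(\tau),V(-\tau))$ of the next proposition, which we state in the form of \cite[Prop.~1.1]{AS}, with unit slope.

\begin{pro}[\cite{BLWZ,BTWW}]\label{proV}
There are a positive function $V$ on $\R$ and a constant $\kappa\geq0$ such that $V''(\tau)=V(\tau)V(-\tau)^2$ and
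\begin{equation}\label{eqVasy}
V(\tau)=\tau+\kappa+\O(e^{-c\tau^2}),\qquad V(-\tau)=\O(e^{-c\tau^2})\qquad\text{as }\tau\to+\infty.
\end{equation}
These relations may be differentiated.
\end{pro}

Crossings of the interface correspond to solutions of faster growth. Let $(r,\theta)$ be polar coordinates in $\R^2$, let $d\geq2$ be an integer, and set
\[
\Phi=r^d\sin d\theta .
\]
We denote by $G_m$ the dihedral group generated by the reflections in the $m$ lines $\theta=j\pi/m$. A pair $(u,v)$ is \emph{$m$-symmetric} if $u\circ T=v$ for every reflection $T\in G_m$. Thus $(\Phi^+,\Phi^-)$ is $m$-symmetric whenever $m$ divides $d$.

\begin{pro}[{\cite[Thm.~1.3 and its corollary]{BTWW}}]\label{proBTWW}
System \eqref{eqSys} has a $d$-symmetric solution in $\R^2$ such that $u-v$ has the sign of $\Phi$, and $R^{-d}(u,v)(R\,\cdot)$ converges locally uniformly, as $R\to\infty$, to a positive multiple of $(\Phi^+,\Phi^-)$.
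\end{pro}

Open problem 3 of \cite{BTWW} asks for a proof of the uniqueness of the family of solutions with these polynomial asymptotics. As a further challenge, it asks for a classification of all solutions of degree $d$. The uniqueness question has two readings: one may prescribe the qualitative properties in Proposition \ref{proBTWW}, or only the behaviour at infinity. We show that the answer is affirmative in the first case and negative in the second, even when the behaviour at infinity is prescribed up to an error that tends to zero.

To describe this behaviour, we put
\[
\gamma=\frac{d-1}{2},\qquad \mu=|\nabla\Phi|^{1/2}=\sqrt d\,r^{\gamma}.
\]
The rescaled profile $\mu V(\Phi/\mu)$ has the right slope across the nodal lines of $\Phi$. By \eqref{eqVasy}, it lifts the dominant component by $\kappa\mu$, and this lift has to be continued harmonically into each sector. We therefore let $\Theta$ be the odd, $2\pi/d$-periodic function with
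\[
\Theta(\theta)=\frac{\cos\big(\gamma(\theta-\frac{\pi}{2d})\big)}{\cos\frac{\gamma\pi}{2d}}-1,\qquad 0\leq\theta\leq\frac\pi d,
\]
and we define
\begin{equation}\label{eqAp}
A=\Phi+\kappa\mu\Theta,\qquad u_{ap}=\mu V\Big(\frac A\mu\Big),\qquad v_{ap}=\mu V\Big(-\frac A\mu\Big).
\end{equation}

\subsection{Main results}
System \eqref{eqSys} is the Euler--Lagrange system of the energy
\begin{equation}\label{eqEnergy}
\int|\nabla u|^2+|\nabla v|^2+u^2v^2 .
\end{equation}
Its second variation in the direction $(\phi,-\phi)$ is a positive multiple of
\begin{equation}\label{eqQ}
\Q(\phi)=\int|\nabla\phi|^2-\frac14\big[(u+v)^2-3(u-v)^2\big]\phi^2 .
\end{equation}
Our first result provides one solution in each symmetry class, all with the same expansion.

\begin{thm}\label{thmMain}
Let $d\geq2$. There are $\beta,C>0$ such that, for every divisor $m$ of $d$, system \eqref{eqSys} has an $m$-symmetric solution $(u_m,v_m)$ in $\R^2$ with
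\begin{equation}\label{eqExp}
|u_m-u_{ap}|+|v_m-v_{ap}|\leq Cr^{-\beta},\qquad r\geq1.
\end{equation}
It satisfies $\Q(\phi)\geq0$ for every $\phi\in C_c^\infty(\R^2)$ that is odd under the reflections of $G_m$. Moreover, $(u_d-v_d)\Phi\geq0$.
\end{thm}

These solutions do not all coincide.

\begin{thm}\label{thmNon}
There is an absolute integer $K\geq4$ with the following property. If $m$ and $n$ divide $d$ and $n\geq Km$, then $(u_m,v_m)$ and $(u_n,v_n)$ are not congruent, although
\[
|u_m-u_n|+|v_m-v_n|\to0\qquad\text{as }|x|\to\infty .
\]
In particular, \eqref{eqExp} is satisfied by two non-congruent solutions for every $d\geq K$, and by $j+1$ pairwise non-congruent solutions for $d=K^j$. The number of distinct solutions satisfying \eqref{eqExp} exceeds $d/K$.
\end{thm}

In contrast, the interface does determine the solution. In the next statement, functions on $\R^2$ are regarded as functions of the first two variables of $\R^N$.

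\begin{thm}\label{thmUniq}
Let $d\geq2$ and $N\geq2$. Every solution of \eqref{eqSys} in $\R^N$ with $(u-v)\Phi\geq0$ is obtained from $(u_d,v_d)$ by the scaling \eqref{eqScale}.
\end{thm}

No symmetry, growth or minimality is assumed here. For $N\geq3$, it is part of the conclusion that the solution depends on two variables only.

\begin{cor}\label{corIndex}
The solution of Proposition \ref{proBTWW} is unique up to scaling. It is a rescaling of $(u_d,v_d)$, and its Morse index is at least $2\lfloor d/K\rfloor$.
\end{cor}

\begin{rem}
Theorem \ref{thmNon} shows that, for $d\geq K$, solutions of degree $d$ cannot be classified by their expansion at infinity up to $o(1)$. We do not obtain a full classification. Nor do we know whether \eqref{eqExp} determines the solution when $2\leq d<K$, and we have not tried to optimize $K$.
\end{rem}

\subsection{Main steps of the proofs}
As in \cite{BTWW}, we minimize the energy in large discs within a symmetry class. The difficulty is that, for $m<d$, the symmetry allows harmonic polynomials of lower degree to enter the expansion. We must show that none of them appears in the limit, and that all terms down to order one are the same for every $m$.

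For this we use the matching scheme that Aftalion and Sourdis \cite{AS} devised for the one-dimensional domain wall of the Gross--Pitaevskii system. Three of its ingredients are essential here. The constant $\kappa$ displaces the outer solution. The conserved Hamiltonian of the inner problem forces equal slopes on the two sides, so that the scaling parameter of $V$ can match both at once. Finally, increasing one component while decreasing the other creates a jump between the two slopes. In \cite{AS} this last device serves to solve the linearized inner problem. Here it turns the matched solution into a strict barrier. The barriers and one reflection symmetry yield a decay estimate across annuli, by a Harnack type argument in the spirit of Savin \cite{Sa} and De Silva \cite{DS}.

Non-uniqueness comes from the core of the solution. If $(u,v)$ is $n$-symmetric with $n$ large, then $u-v$ is negligible in a disc. There $u+v$ behaves like a solution of $4\Delta s=s^3$ that blows up on the boundary. The potential in \eqref{eqQ} is then about $2/\mathrm{dist}^2$, which is well above the Hardy threshold $1/(4\,\mathrm{dist}^2)$. Such a solution is therefore unstable in every class $m\ll n$.

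Uniqueness is due to a hidden convexity. Once the sign of $u-v$ is fixed, the energy is convex in the variables $(u+v)^2$ and $(u-v)^2$. We exploit this through a Picone identity of the type used by Brezis and Oswald \cite{BO}; see \cite{ANS} for a related argument for coexisting condensates. The lack of information near the interface at infinity is overcome by the Faber--Krahn inequality.

\subsection{Physical motivation and known results}
The limit of strong repulsion for coupled Gross--Pitaevskii equations was analysed in \cite{DWZ,NTTV,TT}, among other works. System \eqref{eqSys} was identified as the model of the transition layer in \cite{BLWZ,NTTV}; see \cite{SZ3} for its role in higher dimensions. The scheme of \cite{AS} was extended to regular interfaces in radial domains in \cite{CS}, and in planar domains in \cite{KPV}.

Solutions of \eqref{eqSys} with linear growth are completely understood. They are one-dimensional by the work of Wang \cite{W1,W2}, and hence unique up to congruence \cite{BTWW}. Other conditions that force one-dimensional symmetry were found in \cite{Fa,FS,ST}. Beyond linear growth, Soave and Zilio constructed solutions with exponential growth \cite{SZ1} and equivariant solutions in higher dimensions \cite{SZ2}. To our knowledge, the uniqueness of the solution in Proposition \ref{proBTWW} had been neither proved nor disproved for any $d\geq2$.

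Two comparisons are instructive. For the Allen--Cahn equation, saddle-shaped solutions are determined by their nodal set \cite{DFP,Ca}, and Theorem \ref{thmUniq} is the analogue of this fact. For the Lotka--Volterra system $\Delta u=\Delta v=uv$ studied in \cite{CTV}, the function $u-v$ is harmonic. The maximum principle then shows that two positive solutions coincide if their difference tends to zero. Theorem \ref{thmNon} shows that \eqref{eqSys} behaves differently.

\subsection{Outline of the paper}
Section \ref{secApprox} deals with the approximate solution and its remainder. In Section \ref{secBar} we construct the barriers and derive the decay estimate. Theorems \ref{thmMain}, \ref{thmNon} and \ref{thmUniq} are proved in Sections \ref{secEx}, \ref{secNon} and \ref{secUniq} respectively, and Corollary \ref{corIndex} in Section \ref{secIndex}.

\subsection{Notation}
We write $t^\pm=\max\{\pm t,0\}$ and $\langle\tau\rangle=1+|\tau|$. The positive constants $c,C$ may change from line to line. They may depend on $d$, except in Lemma \ref{lemUnst}. The symbol $\O(\ep^\infty)$ denotes a quantity that is $\O(\ep^j)$ for every $j$. Pairs are ordered by
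\[
(u,v)\prec(\tilde u,\tilde v)\quad\Longleftrightarrow\quad u<\tilde u\ \text{ and }\ v>\tilde v,
\]
and $\preceq$ is defined with weak inequalities. For a solution of \eqref{eqSys} we set $s=u+v$, $w=u-v$ and $q=uv$, so that
\begin{equation}\label{eqSW}
\Delta s=qs,\qquad \Delta w=-qw,\qquad 4q=s^2-w^2 .
\end{equation}

\section{The approximate solution}\label{secApprox}
\subsection{The inner profile}
Since $V$ is strictly convex, \eqref{eqVasy} gives $0<V'<1$ and $V(\tau)\geq\tau^+$. It also shows that $V''(\tau)$ and $V(\tau)V(-\tau)$ are $\O(e^{-c\tau^2})$ on $\R$. We need some relative bounds as well.

\begin{lem}\label{lemV}
For every $\tau_0\in\R$ we have
\begin{gather}
V\leq CV'\ \text{ on }(-\infty,0],\qquad V'\leq C_{\tau_0}V''\ \text{ on }(-\infty,\tau_0],\label{eqV1}\\
|V-(\tau+\kappa)V'|\leq C\langle\tau\rangle V''\ \text{ on }\R.\label{eqV2}
\end{gather}
\end{lem}
\begin{proof}
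On $(-\infty,0]$ we have $V''\geq V(0)^2V$. Multiplying by $V'$ and integrating gives $V'\geq V(0)V$. Hence
\begin{equation}\label{eqV3}
V(\tau-t)\leq e^{-V(0)t}V(\tau),\qquad\tau\leq0\leq t .
\end{equation}
For $\tau\leq0$, the function $V(-\tau)$ is comparable to $\langle\tau\rangle$, and so
\[
V'(\tau)=\int_0^\infty V(\tau-t)V(t-\tau)^2dt\leq C\langle\tau\rangle^2V(\tau)\leq CV''(\tau).
\]
This proves \eqref{eqV1}, and \eqref{eqV2} for $\tau\leq0$. For $\tau\geq0$ we write
\[
V-(\tau+\kappa)V'=\int_0^\infty(\tau+t+\kappa)V(\tau+t)V(-\tau-t)^2dt
\]
and use \eqref{eqV3} together with $V(\tau+t)\leq C(1+t)V(\tau)$.
\end{proof}

For functions $\varphi$ and $\alpha>0$, and $\tau=\varphi/\alpha$, a direct computation gives
\begin{equation}\label{eqPersp}
\Delta\big(\alpha V(\tau)\big)=\alpha^{-1}V''\,|\nabla\varphi-\tau\nabla\alpha|^2+V'\Delta\varphi+(V-\tau V')\Delta\alpha .
\end{equation}

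\subsection{The outer solution}
Away from the origin, the function $A$ in \eqref{eqAp} is of class $C^1$, and it is smooth up to the boundary of each nodal sector of $\Phi$. It is odd under the reflections of $G_d$. Since $\Theta$ has the sign of $\Phi$, so does $A$, and $|A|\geq|\Phi|$. By the choice of $\Theta$, the function $A\pm\kappa\mu$ is harmonic in $\{\pm\Phi>0\}$, that is,
\begin{equation}\label{eqDA}
\Delta A=-\kappa\,(\sgn\Phi)\,\Delta\mu .
\end{equation}
We also record that
\begin{equation}\label{eqRays}
\nabla(\mu\Theta)=\Theta'(0)\,\frac\mu r\,\frac{\nabla\Phi}{|\nabla\Phi|}\ \ \text{on }\{\Phi=0\},\qquad
\nabla\Phi\cdot\nabla\mu=\frac{d\gamma\mu}{r^2}\,\Phi\ \ \text{in }\R^2\setminus\{0\}.
\end{equation}

\subsection{The shifted approximate solutions}
Let $\omega=r^{-2d-2}$. For $x\neq0$ and $t\in\R$, we define $\U=(\U_1,\U_2)$ by
\[
\U_1(x,t)=\mu V\Big(\frac{A+t}{\mu}\Big)+t\omega,\qquad
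\U_2(x,t)=\mu V\Big(-\frac{A+t}{\mu}\Big)-t\omega .
\]
The terms $\pm t\omega$ will control the component that is exponentially small. Both $\U_1(x,\cdot)$ and $-\U_2(x,\cdot)$ are increasing bijections of $\R$, with derivatives in $(0,1+\omega)$. Given a continuous pair $(u,v)$, we can thus define its continuous \emph{shifts} $\sigma_1,\sigma_2,\sigma$ by
\[
u(x)=\U_1(x,\sigma_1(x)),\qquad v(x)=\U_2(x,\sigma_2(x)),\qquad\sigma=\max\{\sigma_1,\sigma_2\}.
\]
Then $\sigma\leq t$ means $(u,v)\preceq\U(\cdot,t)$. Let $T_0$ be the reflection in the horizontal axis. If $(u,v)$ is $1$-symmetric, then $\sigma_1\circ T_0=-\sigma_2$. In that case
\begin{equation}\label{eqD}
D(r):=\max_{|x|=r}\sigma=\max_{|x|=r}\max\{|\sigma_1|,|\sigma_2|\},
\end{equation}
and
\begin{equation}\label{eqDbound}
|u-u_{ap}|+|v-v_{ap}|\leq4D(r)\qquad\text{for }r\geq1 .
\end{equation}

To work \emph{at scale $\rho$} means to replace $u,v,\sigma_i$ by $\rho^{-d}u(\rho y)$, $\rho^{-d}v(\rho y)$, $\rho^{-d}\sigma_i(\rho y)$, keeping the same names. With $\ep=\rho^{-(d+1)/2}$, the system becomes
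\begin{equation}\label{eqSysE}
\Delta u=\ep^{-4}uv^2,\qquad\Delta v=\ep^{-4}vu^2 .
\end{equation}
The rescaled shifts refer to the family $\U^\ep$ obtained from $\U$ by replacing $\mu$, $A$, $\omega$ with
\[
\ep\mu,\qquad A_\ep=\Phi+\ep\kappa\mu\Theta,\qquad\ep^4\omega .
\]
As $\ep\to0$, we have $\U^\ep(y,t)\to((\Phi+t)^+,(\Phi+t)^-)$ locally uniformly in $y\neq0$ and $t$. Throughout, $L=|\ln\ep|$.

\subsection{The remainder}
We now perturb the phase $A_\ep$ and adjust the scaling parameter of the inner profile to the new slope.

\begin{definition}
Let $M\geq1$. A triple $(\Omega,\delta,g)$ is \emph{$M$-admissible} if $\Omega\subset\{1/4<|y|<2\}$ is open, $\ep^2L^4\leq\delta\leq1$, and $g\in C^3(\overline\Omega)$ satisfies
\[
g\geq0,\qquad\|g\|_{C^3}\leq M,\qquad\Delta g\leq-\frac1M,\qquad|\nabla(\Phi+\delta g)|\geq\frac1M .
\]
\end{definition}

For such a triple and $0\leq t\leq M+1$, we set
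\begin{gather*}
\varphi=A_\ep+\delta(g+t),\qquad a=\Big(|\nabla(\Phi+\delta g)|+\ep\kappa\Theta'(0)\frac{\mu}{|y|}\Big)^{1/2},\qquad\tau=\frac{\varphi}{\ep a},\\
p_1=\ep aV(\tau),\qquad p_2=\ep aV(-\tau),\qquad k=\frac\delta L .
\end{gather*}
With constants depending only on $M$ and $d$, we have
\begin{equation}\label{eqa}
c\leq a\leq C,\qquad\|a-\mu\|_{C^2}\leq C(\ep+\delta),\qquad\ep(\ep+\delta)L^2\leq\frac{2k}{L}
\end{equation}
for small $\ep$. The second bound follows from Taylor's formula if $\delta$ is small, and from the boundedness of $\|a\|_{C^2}$ otherwise. On $\{\Phi=0\}$, second derivatives are understood as one-sided limits.

\begin{lem}\label{lemRem}
For small $\ep$, uniformly with respect to $M$-admissible triples and $t$,
\begin{align*}
\Delta p_1&\leq(1+k)\ep^{-4}p_1p_2^2-\frac{\delta}{2M}V'(\tau)+\O(\ep^\infty),\\
\Delta p_2&\geq(1-k)\ep^{-4}p_2p_1^2+\frac{\delta}{2M}V'(-\tau)+\O(\ep^\infty).
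\end{align*}
\end{lem}
\begin{proof}
In the annulus, the distance to $\{\Phi=0\}$ is at most $C|\Phi|$, and $|\Phi|\leq|A_\ep|\leq C(\ep|\tau|+\delta)$. The unit vectors along $\nabla(\Phi+\delta g)$ and $\nabla\Phi$ differ by $\O(\delta)$, and $\nabla(\mu\Theta)$ is Lipschitz. Hence \eqref{eqRays} and \eqref{eqa} give
\[
|\nabla\varphi|=a^2+\O\big(\ep(\ep\langle\tau\rangle+\delta)\big),\qquad
\nabla\varphi\cdot\nabla a=\O\big(\ep\langle\tau\rangle+\delta\big).
\]
It follows that
\[
|\nabla\varphi-\ep\tau\nabla a|^2=a^4+\O\big(\ep(\ep+\delta)\langle\tau\rangle^2\big).
\]
We apply \eqref{eqPersp} with $\alpha=\ep a$. Using $\ep^{-4}p_1p_2^2=\ep^{-1}a^3V''(\tau)$ and \eqref{eqV2}, we obtain
\begin{equation}\label{eqRem1}
\Delta p_1=\ep^{-4}p_1p_2^2+V'(\tau)\big[\Delta\varphi+\ep\kappa\Delta a\big]+\O\big((\ep+\delta)\langle\tau\rangle^2\big)V''(\tau).
\end{equation}
By \eqref{eqDA}, the bracket equals
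\[
\delta\Delta g+\ep\kappa\Delta(a-\mu)+\ep\kappa(1-\sgn\Phi)\Delta\mu .
\]
The second term is $o(\delta)$ by \eqref{eqa}. The third one vanishes where $\Phi>0$. Where $\Phi<0$ it is $\O(\ep)$, and there $\ep\tau\leq C\delta$. Thus it is at most $\delta/(4M)$ if $\tau\geq\tau_0$, for a fixed large $\tau_0$. If $\tau\leq\tau_0$, its product with $V'$ is $\O(\ep)V''$ by \eqref{eqV1}, and can be included in the last term of \eqref{eqRem1}.

It remains to estimate that last term. For $|\tau|\leq L$, it is at most $k\ep^{-1}a^3V''=k\ep^{-4}p_1p_2^2$ in absolute value, by \eqref{eqa}. For $|\tau|\geq L$, it is $\O(\ep^\infty)$. This proves the first inequality.

For $p_2$, formula \eqref{eqRem1} holds with $\varphi,\tau$ replaced by $-\varphi,-\tau$. The bracket is now
\[
-\delta\Delta g+\ep\kappa\Delta(a-\mu)+\ep\kappa(1+\sgn\Phi)\Delta\mu,
\]
and $-\tau<0$ where $\Phi>0$. The same argument applies.
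\end{proof}

\section{Barriers and decay of the shifts}\label{secBar}
\subsection{A comparison principle}
The next proposition says that small shifts can be compared with superharmonic functions, even across the interface.

\begin{pro}\label{proComp}
Given $M\geq1$ and $\eta\in(0,1)$, the following holds for all small $\ep$. Let $(\Omega,\delta,g)$ be $M$-admissible, and let $(u,v)$ be a positive solution of \eqref{eqSysE} in $\Omega$ that is continuous on $\overline\Omega$. If
\[
\sigma\leq M\delta\ \text{ in }\Omega\qquad\text{and}\qquad\sigma\leq\delta g\ \text{ on }\partial\Omega,
\]
then $\sigma\leq\delta(g+\eta)$ in $\Omega$.
\end{pro}
\begin{proof}
For $\eta/2\leq t\leq M+1$, we set
\[
P_1=(1-k)p_1,\quad P_2=(1+k)p_2,\quad z=\delta(g+t)\ep^4\omega,\quad(\bar u_t,\bar v_t)=(P_1+z,\,P_2-z).
\]
Constants may now depend on $\eta$. Note that $z$ is comparable to $\delta\ep^4$, that $|\Delta z|\leq Cz$, and that $\delta\geq\ep^2$.

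\textbf{Step 1.} We claim that
\begin{equation}\label{eqStrict}
\Delta\bar u_t<\ep^{-4}\bar u_t(\bar v_t^+)^2,\qquad\Delta\bar v_t>\ep^{-4}\bar v_t\bar u_t^2 .
\end{equation}
Indeed, $(\bar v_t^+)^2\geq P_2^2-2P_2z$ and $P_1^2\leq\bar u_t^2\leq P_1^2+2z\bar u_t$. Therefore
\[
\bar u_t(\bar v_t^+)^2\geq P_1P_2^2+z(P_2^2-2P_2\bar u_t),\qquad
\bar v_t\bar u_t^2\leq P_2P_1^2-z(P_1^2-2P_2\bar u_t).
\]
Moreover, $P_2\bar u_t\leq C\ep^2$. Since $1+k\leq(1+k)^2$ and $1-k\geq(1-k)^2$, Lemma \ref{lemRem} yields
\begin{align*}
\ep^{-4}\bar u_t(\bar v_t^+)^2-\Delta\bar u_t&\geq c\delta V'(\tau)+\ep^{-2}z\big(cV(-\tau)^2-C\big)+\O(\ep^\infty),\\
\Delta\bar v_t-\ep^{-4}\bar v_t\bar u_t^2&\geq c\delta V'(-\tau)+\ep^{-2}z\big(cV(\tau)^2-C\big)+\O(\ep^\infty).
\end{align*}
Consider the first line. For $\tau$ below a fixed negative number, the second term is at least $c\delta\ep^2$. For the other values of $\tau$, the first term is at least $c\delta$, while the second is at least $-C\delta\ep^2$. So the right-hand side is positive. The second line is treated in the same way.

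\textbf{Step 2.} We claim that
\begin{equation}\label{eqOrder}
\U^\ep\big(\cdot,\delta(g+t-\tfrac\eta2)\big)\prec(\bar u_t,\bar v_t)\prec\U^\ep\big(\cdot,\delta(g+t+\tfrac\eta2)\big).
\end{equation}
Let us move $(\varphi,a,\lambda)$ along the segment from $(\varphi,a,1-k)$ to $(\varphi\pm\eta\delta/2,\mu,1)$. The derivative of $\lambda\ep aV(\varphi/(\ep a))$ along this segment is
\[
\pm\lambda\frac{\eta\delta}{2}V'+\O\big(\ep(\ep+\delta)\big)(V-\tau V')+\O(k\ep)V,
\]
where $\tau$ is the current argument of $V$. If $\tau\geq-L$, then $|V-\tau V'|\leq CLV'$ and $\ep V\leq CV'$, by \eqref{eqV1} and the bound $\ep|\tau|\leq C$. In view of \eqref{eqa}, the first term then determines the sign. If $\tau\leq-L$, the whole expression is $\O(\ep^\infty)$. In passing from $\bar u_t$ to $\U_1^\ep$, the additive term changes by $\pm\eta\delta\ep^4\omega/2$, which dominates $\O(\ep^\infty)$. This proves \eqref{eqOrder} for the first components. For the second ones, we replace $\tau$ by $-\tau$ and $1-k$ by $1+k$.

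\textbf{Step 3.} By \eqref{eqOrder} and our assumptions, the relation $(u,v)\prec(\bar u_t,\bar v_t)$ holds on $\partial\Omega$ for all $t$, and on $\overline\Omega$ for $t=M+1$. Suppose that it fails somewhere for some $t\geq\eta/2$, and take the largest such $t$. Then $(u,v)\preceq(\bar u_t,\bar v_t)$, and one of the components touches at an interior point. If $u=\bar u_t$ there, then
\[
\Delta\bar u_t\geq\Delta u=\ep^{-4}\bar u_tv^2\geq\ep^{-4}\bar u_t(\bar v_t^+)^2 .
\]
If $v=\bar v_t$ there, then
\[
\Delta\bar v_t\leq\Delta v=\ep^{-4}\bar v_tu^2\leq\ep^{-4}\bar v_t\bar u_t^2 .
\]
Both contradict \eqref{eqStrict}. This also applies on $\{\Phi=0\}$, because the barriers are $C^1$ across this set and $C^2$ up to it from each side. Hence the ordering holds for $t=\eta/2$, and \eqref{eqOrder} concludes the proof.
\end{proof}

\subsection{The decay estimate}
We shall use the following standard consequence of comparison with exponentials. If $0\leq v\leq C$ and $\Delta v\geq c\ep^{-4}v$ in a fixed ball, then $v=\O(\ep^\infty)$ in the concentric ball of half the radius.

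\begin{pro}\label{proDecay}
There are $\vartheta,\delta_0\in(0,1)$ and $\rho_0\geq4$, depending only on $d$, with the following property. Let $(u,v)$ be a $1$-symmetric positive solution of the equations \eqref{eqSys} in the disc $B_R$, equal to $(u_{ap},v_{ap})$ on $\partial B_R$. If $\rho_0\leq\rho\leq R$ and
\[
D^*:=\max\big\{D(r):\ \rho/4\leq r\leq\min\{2\rho,R\}\big\}\leq\delta_0\rho^d,
\]
then $D(\rho)\leq\vartheta\max\{D^*,\rho^{-1/2}\}$.
\end{pro}
\begin{proof}
Since $D(R)=0$, we may assume that $\rho<R$. We work at scale $\rho$ and put $\delta=\rho^{-d}\max\{D^*,\rho^{-1/2}\}$. For large $\rho_0$ we have $\ep^2L^4\leq\delta\leq\delta_0$. By \eqref{eqD}, we have $|\sigma_1|,|\sigma_2|\leq\delta$ in the annulus $\{1/4\leq|y|\leq\min\{2,R/\rho\}\}$.

We first find a ball of fixed radius in which $\sigma\leq\delta/2$. Let $y_0$ be the point with polar coordinates $(1/2,\pi/(2d))$, so that $\Phi(y_0)>0$. If $\delta_0$ is small, then $u\geq c$ and $v\leq C$ in a fixed ball around $y_0$. In a smaller fixed ball we therefore have $v=\O(\ep^\infty)$. The definition of $\sigma_2$ then gives $\sigma_2=\O(\ep^\infty)$ there. By \eqref{eqVasy} and \eqref{eqDA}, the function $f=u-A_\ep-\ep\kappa\mu$ satisfies in the same ball
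\[
f=(1+\ep^4\omega)\sigma_1+\O(\ep^\infty),\qquad\Delta f=\O(\ep^\infty).
\]
Thus $|\nabla f|\leq C\delta$ near $y_0$. Consequently, there is a fixed ball $B_0$ centred at $y_0$, contained with its closure in $\{1/4<|y|<3/4\}$, on which the oscillation of $\sigma_1$ is at most $\delta/2$. If $\sigma_1(y_0)\leq0$, then $\sigma\leq\delta/2$ on $B_0$. Otherwise $\sigma_1\geq-\delta/2$ on $B_0$, and the relation $\sigma_1\circ T_0=-\sigma_2$ gives $\sigma\leq\delta/2$ on $T_0B_0$. We denote by $B$ the ball obtained in either case.

Let $g_0$ be the harmonic function in $\{1/4<|y|<2\}\setminus\overline B$ that equals $1/2$ on $\partial B$ and $1$ on the two circles. Then $g_0<1$ on $|y|=1$. We fix $c_0,\eta\in(0,1/2)$ so small that $g=g_0+c_0(4-|y|^2)$ satisfies $g\leq1-2\eta$ on $|y|=1$. Let
\[
\Omega=\{1/4<|y|<\min\{2,R/\rho\}\}\setminus\overline B .
\]
For a fixed large $M$ and $\delta_0$ small, the triple $(\Omega,\delta,g)$ is $M$-admissible. Moreover, $\sigma\leq\delta g$ on $\partial\Omega$, because $\sigma=0$ on $|y|=R/\rho$. Proposition \ref{proComp} gives $\sigma\leq(1-\eta)\delta$ on $|y|=1$. This is the assertion, with $\vartheta=1-\eta$.
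\end{proof}

\section{Existence of the solutions: Proof of Theorem \ref{thmMain}}\label{secEx}
We shall use the following compactness theorem. It combines the uniform H\"older bounds of \cite{NTTV}, in the local form of \cite{W1}, with the description of the limit in \cite{DWZ,TT}; see also the appendix of \cite{FS}.

\begin{pro}\label{proCompact}
Let $(u^j,v^j)$ be positive solutions of \eqref{eqSysE} in an open subset of $\R^N$, with $\ep=\ep_j\to0$. If they are locally uniformly bounded, then a subsequence converges locally uniformly to $(h^+,h^-)$, where $h$ is harmonic.
\end{pro}

\subsection{The problem in a disc}
Let $m$ divide $d$ and let $R$ be large. The pair $(u_{ap},v_{ap})$ is $m$-symmetric. We minimize \eqref{eqEnergy} in $B_R$ among the $m$-symmetric $H^1$ pairs that agree with it on $\partial B_R$. A minimizer $(u^R,v^R)$ exists by the direct method. Taking absolute values, we may assume that it is nonnegative. By symmetric criticality, elliptic regularity and the strong maximum principle, it is a positive solution, continuous up to the boundary. Minimality gives $\Q(\phi)\geq0$ for all $\phi\in C_c^\infty(B_R)$ that are odd under the reflections of $G_m$.

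If $m=d$, then $u^R=v^R$ on $\{\Phi=0\}$. We may then replace $(u^R,v^R)$ by $(\max\{u^R,v^R\},\allowbreak\min\{u^R,v^R\})$ in $\{\Phi>0\}$, and by the reversed pair in $\{\Phi<0\}$. This preserves the energy, the symmetry and the boundary values. So, for $m=d$, we may assume that
\begin{equation}\label{eqSign}
(u^R-v^R)\Phi\geq0 .
\end{equation}

Every $m$-symmetric pair is $1$-symmetric, so the results of Section \ref{secBar} apply to $(u^R,v^R)$. Let $D$ be its function \eqref{eqD}, and let $\delta_1=2^{-d}\delta_0$. Since $D(R)=0$, we can define
\[
r_R=\min\big\{\rho\in[1,R]:\ D(r)\leq\delta_1r^d\ \text{ for all }r\in[\rho,R]\big\}.
\]

\subsection{Estimates independent of the radius}

\begin{lem}\label{lemUnif}
There are $\beta,C>0$ such that, for all large $R$, we have $r_R\leq C$ and $D(r)\leq Cr^{-\beta}$ on $[r_R,R]$.
\end{lem}
\begin{proof}
\textbf{Step 1.} Fix $\beta\in(0,1/2]$ with $4^\beta\vartheta<1$. We claim that
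\begin{equation}\label{eqIter}
D(r)\leq Cr_R^{d+\beta}r^{-\beta},\qquad r_R\leq r\leq R .
\end{equation}
Let $S$ be the maximum of $r^\beta D(r)$ on $[r_R,R]$, attained at $\rho$. If $\rho\leq\max\{4r_R,\rho_0\}$, then $S\leq\delta_1\rho^{d+\beta}\leq Cr_R^{d+\beta}$. Otherwise Proposition \ref{proDecay} applies and gives $S\leq\vartheta\max\{4^\beta S,1\}$, so that $S\leq1$. This proves \eqref{eqIter}. It remains to bound $r_R$.

\textbf{Step 2.} We work at scale $R$, in $\Omega=\{1/2<|y|<1\}$. For large $R$, the boundary values are at most $2$, so $u\leq2$ by subharmonicity. On $\overline\Omega$ we have $\U_1^\ep(\cdot,4)\geq A_\ep+4\geq2$ and $\U_2^\ep(\cdot,4)<0$. Hence $\sigma\leq4$.

Take $\delta=1$ and $g=(d+6)(1-|y|^2)$. Then $|\nabla(\Phi+g)|\geq6$ in $\Omega$, and $\sigma\leq g$ on $\partial\Omega$. Proposition \ref{proComp}, with $\eta$ arbitrary, shows that in the original variables
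\begin{equation}\label{eqBdry}
D(r)\leq R^d\Big[(d+6)\Big(1-\frac{r^2}{R^2}\Big)+o(1)\Big],\qquad\frac R2\leq r\leq R,
\end{equation}
uniformly as $R\to\infty$. In particular, $r_R\leq(1-c)R$.

\textbf{Step 3.} Suppose that $r_R\to\infty$ along a sequence. Then $D(r_R)=\delta_1r_R^d$, and we may assume that $R/r_R\to\ell\in(1,\infty]$. We work at scale $r_R$. By \eqref{eqIter},
\[
|\sigma_1|,|\sigma_2|\leq C|y|^{-\beta}\qquad\text{for }1\leq|y|\leq R/r_R .
\]
Being subharmonic, the rescaled solutions are locally bounded in $B_\ell$. By Proposition \ref{proCompact}, a subsequence converges locally uniformly to $(h^+,h^-)$, with $h$ harmonic in $B_\ell$. In the limit,
\[
|h-\Phi|\leq C|y|^{-\beta}\qquad\text{for }1\leq|y|<\ell .
\]
If $\ell<\infty$, then \eqref{eqBdry} shows in addition that $h-\Phi\to0$ at $\partial B_\ell$. In both cases, the maximum principle gives $h=\Phi$.

Let $t=\delta_1/2$. We check that $(u,v)\prec\U^\ep(\cdot,t)$ on the unit circle, far along the sequence.
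\begin{itemize}
\item Where $\Phi\geq-t/2$, we have $\U_1^\ep(\cdot,t)\to\Phi+t\geq\Phi^++t/2$, while $u\to\Phi^+$. Also, $\U_2^\ep(\cdot,t)<0<v$.
\item Where $\Phi\leq-t/2$, we have $\U_2^\ep(\cdot,t)\to(\Phi+t)^-\leq\Phi^--t/2$, while $v\to\Phi^-$. Also, $v\geq c$ in a fixed neighbourhood of this set, so $u=\O(\ep^\infty)<t\ep^4\omega<\U_1^\ep(\cdot,t)$.
\end{itemize}
Thus $D(r_R)\leq\delta_1r_R^d/2$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}}
By Lemma \ref{lemUnif} and \eqref{eqDbound}, the pair $(u^R,v^R)$ satisfies \eqref{eqExp} for $C\leq r\leq R$, with constants independent of $R$. By subharmonicity it is locally bounded, uniformly in $R$. A subsequence therefore converges in $C^2_{loc}(\R^2)$ to a nonnegative $m$-symmetric solution $(u_m,v_m)$. After enlarging $C$, the limit satisfies \eqref{eqExp} for all $r\geq1$. In particular, neither component vanishes identically, so both are positive. The inequality $\Q\geq0$ and the sign condition \eqref{eqSign} pass to the limit. \qed

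\section{Instability and non-uniqueness: Proof of Theorem \ref{thmNon}}\label{secNon}
\subsection{Highly symmetric solutions are unstable}
The next lemma requires no information at infinity. All constants in its proof are absolute.

\begin{lem}\label{lemUnst}
There is an integer $K\geq4$ with the following property. If $m\geq1$, $n\geq Km$, and $(u,v)$ is an $n$-symmetric solution of \eqref{eqSys} in $\R^2$, then there is $f\in C_c^\infty(0,\infty)$ such that
\[
\Q\big(f(r)\sin(m\theta+\theta_0)\big)<0\qquad\text{for every }\theta_0 .
\]
\end{lem}
\begin{proof}
We use the notation of \eqref{eqSW}. Both $s$ and $w$ are $2\pi/n$-periodic in $\theta$, and $w$ has zero mean on circles. Since $s$ is subharmonic, $\max_{\partial B_r}s$ is nondecreasing in $r$. The assertion is invariant under \eqref{eqScale}, so we may normalize by $\max_{\partial B_1}s=n$. Then $s\leq n$ in $B_1$, and $\max_{\partial B_r}s\geq n$ for $r\geq1$.

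\textbf{Step 1.} We claim that
\begin{equation}\label{eqLower}
s\geq\frac{2\sqrt2}{1-r+C/n}\qquad\text{in }B_1 .
\end{equation}
Let $\hat s=\min\{s,n\}$. Let $0\leq\chi\leq1$ be a radial cutoff function that equals $1$ for $1\leq r\leq1+1/n$, vanishes for $r\notin[1-1/n,1+2/n]$, and satisfies $|\nabla\chi|\leq Cn$. We test $\Delta s=qs$ with $\chi^2(1/\hat s-1/n)$. As $q\leq n^2/4$ where $s<n$, we find
\[
\int\chi^2|\nabla\ln\hat s|^2\leq\frac{n^2}{2}\int\chi^2+4\int|\nabla\chi|^2\leq Cn .
\]
So there is $r_1\in[1,1+1/n]$ such that $\int_0^{2\pi}|\partial_\theta\ln\hat s(r_1,\theta)|^2d\theta\leq Cn^2$. The integral over one period is at most $Cn$. By the Cauchy--Schwarz inequality, the oscillation of $\ln\hat s$ on $\partial B_{r_1}$ is at most $C$. Since the maximum of $\hat s$ on this circle is $n$, we get $s\geq cn$ on $\partial B_{r_1}$.

Now $\Delta s\leq s^3/4$. For each unit vector $e$, the function $2\sqrt2/(r_1+C/n-x\cdot e)$ solves the corresponding equation in $B_{r_1}$. If $C$ is large, it lies below $cn$. By the comparison principle it lies below $s$, and choosing $e=x/|x|$ gives \eqref{eqLower}.

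\textbf{Step 2.} Let $W(r)\geq0$ be defined by $W^2=\frac1{2\pi}\int_0^{2\pi}w^2d\theta$. We combine the equation $\Delta w=-qw$ with the Cauchy--Schwarz and Wirtinger inequalities. Wherever $W>0$ in $(0,1)$, this gives
\[
W''+\frac{W'}{r}\geq\Big(\frac{n^2}{r^2}-\frac{n^2}{4}\Big)W\geq\frac{n^2}{4r^2}W .
\]
Since $W(0)=0$ and $W(1)\leq n$, the maximum principle yields
\begin{equation}\label{eqUpper}
W(r)^2\leq n^2r^n\leq n^2e^{-n(1-r)},\qquad0\leq r\leq1 .
\end{equation}

\textbf{Step 3.} The best constant in Hardy's inequality is $1/4<1$. We can therefore fix $t_0>0$ and $f_0\in C_c^\infty(t_0,1)$ with $\int(f_0')^2dt<\int t^{-2}f_0^2\,dt$. We set $t=1-r$ and $f(r)=f_0(8mt)$. On the support of $f$ we have $r\geq7/8$, $mt\leq1/8$ and $nt\geq t_0K/8$. If $K$ is large, then \eqref{eqLower} and \eqref{eqUpper} give there
\[
\frac{s^2}{4}\geq\frac{7}{4t^2},\qquad\frac32W^2\leq\frac1{8t^2},\qquad\frac{m^2}{r^2}\leq\frac1{49t^2}.
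\]
Inserting these bounds in \eqref{eqQ}, we conclude that
\[
\Q\big(f\sin(m\theta+\theta_0)\big)\leq\pi\int\Big((f')^2-\frac{3f^2}{2t^2}\Big)r\,dr\leq\pi\int\Big((f')^2-\frac{21f^2}{16t^2}\Big)dr<0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thmNon}}
The difference of the two solutions tends to zero by \eqref{eqExp}. Suppose that they are congruent, through a map $x\mapsto\lambda Ox+b$ with $O$ orthogonal. By \eqref{eqExp} and \eqref{eqVasy}, both $u_m-v_m$ and $u_n-v_n$ equal $\Phi+\O(r^\gamma)$ at infinity. Hence, for one choice of sign, the polynomial $\lambda\Phi(\lambda Ox+b)\mp\Phi(x)$ has degree at most $\gamma<d-1$. Its part of degree $d-1$ vanishes, so $b\cdot\nabla\Phi\equiv0$. As $d\geq2$, this forces $b=0$.

Thus $(u_m,v_m)$ is $n$-symmetric after an orthogonal change of variables. By Lemma \ref{lemUnst}, it satisfies $\Q(f(r)\sin m\theta)<0$ for some $f$. But $f(r)\sin m\theta$ is odd under the reflections of $G_m$, so this contradicts Theorem \ref{thmMain}. The two special cases follow by taking the divisors $1,d$ and $1,K,\dots,K^j$ respectively.

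Finally, $G_d$ acts on pairs, a reflection $T$ acting by $(u,v)\mapsto(v\circ T,u\circ T)$. This action preserves \eqref{eqSys} and fixes $(u_{ap},v_{ap})$. The stabilizer of $(u_1,v_1)$ contains $T_0$, so it is $G_n$ for some divisor $n$ of $d$. By Lemma \ref{lemUnst} and Theorem \ref{thmMain} with $m=1$, we have $n<K$. The orbit of $(u_1,v_1)$ therefore consists of $d/n>d/K$ solutions satisfying \eqref{eqExp}. \qed

\section{Uniqueness of solutions: Proof of Theorem \ref{thmUniq}}\label{secUniq}
Let $\mathcal S$ be the set of solutions of \eqref{eqSys} in $\R^N$ with $w\Phi\geq0$. It contains $(u_d,v_d)$ and its rescalings, which we call the \emph{reference solutions}.

\subsection{Behaviour at infinity}

\begin{lem}\label{lemGrowth}
Let $(u,v)\in\mathcal S$. Then $w=\psi\Phi$ with $\psi$ smooth and positive in $\R^N$, and $s\leq C(1+|x|)^d$. Moreover, there is $\alpha\geq0$ such that $R^{-d}(u,v)(R\,\cdot)\to\alpha(\Phi^+,\Phi^-)$ locally uniformly as $R\to\infty$.
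\end{lem}
\begin{proof}
The function $w$ is real analytic, and it vanishes on the $d$ nodal hyperplanes of $\Phi$. So $w=\psi\Phi$ with $\psi\geq0$ analytic. It does not vanish identically, since $\Delta u=u^3$ has no positive entire solution by the Keller--Osserman theorem. In each nodal wedge, $|w|$ is superharmonic. The strong maximum principle and Hopf's lemma give $\psi>0$ outside the edge $\{x_1=x_2=0\}$.

For a point $x_0$ of the edge, let
\[
I(\rho)=\rho^{-d}\int_{\mathbb S^{N-1}}w(x_0+\rho\xi)\Phi(\xi)\,d\xi=\int_{\mathbb S^{N-1}}\psi(x_0+\rho\xi)\Phi(\xi)^2d\xi .
\]
Green's formula gives
\[
\rho^{N-1+2d}I'(\rho)=-\int_{B_\rho(x_0)}qw\Phi\leq0 .
\]
Thus $I$ is positive and nonincreasing. Letting $\rho\to0$, we see that $\psi(x_0)>0$. From now on we take $x_0=0$.

We work at scale $R\geq1$. Since $I$ is bounded, $\int_{B_3}|w||\Phi|\leq C$ uniformly in $R$. Let $z=\min\{u,v\}$, so that $s=|w|+2z$ and $\Delta s\geq z^3$. Let $\zeta=\chi\Phi$, where $\chi\in C_c^\infty(B_3)$ equals $1$ on $B_2$. Then $|\Delta(\zeta^6)|\leq C\zeta^4$, and
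\[
\int z^3\zeta^6\leq C\int s\zeta^4\leq C+C\int z\zeta^2\leq C+C\Big(\int z^3\zeta^6\Big)^{1/3}.
\]
It follows that $\int_{B_2}s\Phi^4\leq C$. Small negative powers of $|\Phi|$ are locally integrable, so H\"older's inequality bounds $\int_{B_2}s^p$ for some $p>0$. As $s$ is subharmonic, \cite[Thm.~9.20]{GT} gives $s\leq C$ in $B_1$. In the original variables, this says that $s\leq C(1+|x|)^d$.

By Proposition \ref{proCompact}, every sequence $R\to\infty$ has a subsequence along which the rescaled solutions converge locally uniformly to $(h^+,h^-)$, with $h$ harmonic and $|h|\leq C|y|^d$. So $h$ is a homogeneous polynomial of degree $d$, or zero. Since $h\Phi\geq0$, it is divisible by $\Phi$, and $h=\alpha\Phi$ with $\alpha\geq0$. The constant $\alpha$ does not depend on the subsequence, because $\alpha\int_{\mathbb S^{N-1}}\Phi^2=\lim_{\rho\to\infty}I(\rho)$.
\end{proof}

\begin{lem}\label{lemRef}
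For $(u_d,v_d)$ we have $\alpha=1$ and $1\leq\psi\leq C$.
\end{lem}
\begin{proof}
We argue in $\R^2$. By \eqref{eqExp} and \eqref{eqVasy},
\[
w=\Phi+\O(\mu),\qquad s=|\Phi|+\O(\mu)\qquad\text{for }r\geq1 .
\]
Hence $\alpha=1$. In each sector, $|\Phi|-|w|$ is subharmonic, vanishes on the boundary, and is $o(r^d)$. By the Phragm\'en--Lindel\"of principle it is nonpositive, so $\psi\geq1$.

For the upper bound, it suffices to consider points $x$ with $|x|$ large. If $|\Phi(x)|\geq\mu(x)$, then $|w(x)|\leq C|\Phi(x)|$. Otherwise, the distance from $x$ to $\{\Phi=0\}$ is at most $C|\Phi(x)|/\mu(x)^2\leq C/\mu(x)$. In the ball of radius $2C/\mu(x)$ around $x$, we have $s=\O(\mu(x))$, and hence $\Delta w=\O(\mu(x)^3)$. The gradient estimate gives $|\nabla w|=\O(\mu(x)^2)$ in the ball of half that radius. Since $w$ vanishes on $\{\Phi=0\}$, we again obtain $|w(x)|\leq C|\Phi(x)|$.
\end{proof}

\subsection{Ordering of the solutions}

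\begin{pro}\label{proOrder}
Consider two elements of $\mathcal S$, at least one of which is a reference solution. Let $s_i,w_i,q_i,\psi_i,\alpha_i$, $i=1,2$, be the associated quantities. If $\alpha_1<\alpha_2$, then $s_1\leq s_2$ and $|w_1|\leq|w_2|$ in $\R^N$.
\end{pro}
\begin{proof}
We introduce the smooth functions
\[
X=\ln\frac{s_1}{s_2},\qquad Y=\ln\frac{\psi_1}{\psi_2},\qquad E=s_1^2-s_2^2,\qquad F=w_1^2-w_2^2 .
\]
From \eqref{eqSW} we obtain $4(q_1-q_2)=E-F$ and the Picone identities
\begin{align*}
\dv(E\nabla X)&=(s_1^2+s_2^2)|\nabla X|^2+E(q_1-q_2),\\
\dv(F\nabla Y)&=(w_1^2+w_2^2)|\nabla Y|^2-F(q_1-q_2).
\end{align*}
The second one holds in $\{\Phi\neq0\}$, and hence everywhere by continuity. Let
\[
e=(s_1^2+s_2^2)|\nabla X^+|^2+(w_1^2+w_2^2)|\nabla Y^+|^2,\qquad
H=\big((s_1-s_2)^+\big)^2+\big((|w_1|-|w_2|)^+\big)^2 .
\]
The locally Lipschitz field $E^+\nabla X+F^+\nabla Y$ satisfies, almost everywhere,
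\[
\dv(E^+\nabla X+F^+\nabla Y)=e+\tfrac14(E^+-F^+)(E-F)\geq e,\qquad
|E^+\nabla X+F^+\nabla Y|^2\leq2He .
\]
Let $\chi\in C_c^\infty(B_{2R})$ equal $1$ on $B_R$, with $|\nabla\chi|\leq C/R$. Testing with $\chi^2$ gives
\begin{equation}\label{eqCacc}
\int e\chi^2\leq8\int H|\nabla\chi|^2 .
\end{equation}

Let $j\in\{1,2\}$ be the index of a reference solution, and set
\[
f=\frac{(s_1-s_2)^+}{s_j},\qquad g=\frac{(\psi_1-\psi_2)^+}{\psi_j}.
\]
For $j=2$ we have $f=(\exp X-1)^+$ and $s_2|\nabla f|=s_1|\nabla X^+|$. For $j=1$ we have $f=(1-\exp(-X))^+$ and $s_1|\nabla f|=s_2|\nabla X^+|$. The same relations hold for $g$. In both cases,
\[
H=s_j^2f^2+w_j^2g^2,\qquad s_j^2|\nabla f|^2+w_j^2|\nabla g|^2\leq e .
\]
With $J(R)=\int_{B_R}H$, inequality \eqref{eqCacc} therefore implies
\begin{equation}\label{eqCacc2}
\int s_j^2|\nabla(\chi f)|^2+w_j^2|\nabla(\chi g)|^2\leq CR^{-2}J(2R).
\end{equation}

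Now $s_j\Delta s_j\geq0$ and $\Delta\Phi=0$, and $|w_j|$ is comparable to $|\Phi|$ by Lemma \ref{lemRef}. Integrating by parts, we find
\[
\int|\nabla(s_j\chi f)|^2\leq\int s_j^2|\nabla(\chi f)|^2,\qquad
\int|\nabla(\Phi\chi g)|^2=\int\Phi^2|\nabla(\chi g)|^2\leq C\int w_j^2|\nabla(\chi g)|^2 .
\]
By Lemma \ref{lemGrowth}, the rescalings of $s_i$ and $|w_i|$ converge locally uniformly to $\alpha_i|\Phi|$. Since $\alpha_1<\alpha_2$, the set $\{f>0\}\cup\{g>0\}$ has measure $o(R^N)$ in $B_{2R}$. The Faber--Krahn inequality, applied to $s_j\chi f$ and $\Phi\chi g$, and \eqref{eqCacc2} now give
\[
J(R)\leq C\int(s_j\chi f)^2+(\Phi\chi g)^2\leq o(1)\,J(2R)\qquad\text{as }R\to\infty .
\]
If $J$ did not vanish identically, it would grow faster than every power of $R$. But $J(R)\leq CR^{N+2d}$ for $R\geq1$, by Lemma \ref{lemGrowth}. Hence $H\equiv0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmUniq}}
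Let $(u,v)\in\mathcal S$, with constant $\alpha\geq0$. Let $s^\lambda,w^\lambda$ correspond to the rescaling \eqref{eqScale} of $(u_d,v_d)$, whose constant is $\lambda^{d+1}$. By Proposition \ref{proOrder},
\[
s\leq s^\lambda,\qquad|w|\leq|w^\lambda|\qquad\text{whenever }\lambda^{d+1}>\alpha .
\]
If $\alpha=0$, we could let $\lambda\to0$ and obtain $s\equiv0$. So $\alpha>0$, and the reverse inequalities hold whenever $\lambda^{d+1}<\alpha$. By continuity, $s=s^\lambda$ and $|w|=|w^\lambda|$ for $\lambda=\alpha^{1/(d+1)}$. Both $w$ and $w^\lambda$ have the sign of $\Phi$, so the two solutions coincide. \qed

\section{The Morse index: Proof of Corollary \ref{corIndex}}\label{secIndex}
The solution of Proposition \ref{proBTWW} belongs to $\mathcal S$. By Theorem \ref{thmUniq}, it is a rescaling of $(u_d,v_d)$.

For each $1\leq m\leq d/K$, Lemma \ref{lemUnst} with $n=d$ provides $f_m$ such that $\Q$ is negative on both $f_m(r)\sin m\theta$ and $f_m(r)\cos m\theta$. The potential in \eqref{eqQ} is $2\pi/d$-periodic in $\theta$. The product of two different functions from this list contains only angular frequencies strictly between $0$ and $d$. These $2\lfloor d/K\rfloor$ functions are therefore mutually orthogonal for $\Q$, and $\Q$ is negative definite on their span. \qed

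\end{document}
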